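\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ord}{\operatorname{ord}}

\title{Classification of generalized gauge actions with a neutral horseshoe on Cuntz--Krieger algebras}
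\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matrix $A$ over $\Z_+[t]$ defines a Cuntz--Krieger algebra $\OO_A$, a diagonal $\DD_A$ and a generalized gauge action $\rho^A$. Suppose that the edges of weight zero carry exactly one irreducible component, that it has positive entropy, and that a closed path of weight one meets it. We prove that the stabilized triplets $(\OO_A,\DD_A,\rho^A)$ are then classified up to cocycle conjugacy by stable elementary equivalence of $I-A$ over $\Z[t]$. Thus the analogue of Williams' conjecture, which is false for the standard gauge action, is true for these actions. When $\det(I-A)\ne0$, the cokernel of $I-A$ classifies the actions, and the diagonal records exactly one further sign. As an application, shift equivalence of integer matrices is characterized by a diagonal-preserving cocycle conjugacy.
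\end{abstract}

\section{Introduction and Preliminaries}

Put $R=\Z[t]$ and $R_+=\Z_+[t]$. An $N\times N$ matrix $A$ over $R_+$ describes a directed graph on $N$ vertices. Each monomial $t^d$ in $A(i,j)$, counted with multiplicity, is an edge $e$ with source $s(e)=i$, range $r(e)=j$ and \emph{weight} $w(e)=d$. The weight of a path is the sum of the weights of its edges. Suppose that $A(1)$ is irreducible and is not a permutation matrix. Let $X_A$ and $\bar X_A$ be the one-sided and two-sided edge shifts. The Cuntz--Krieger algebra $\OO_A$ of \cite{CK} is generated by orthogonal projections $p_i$ and partial isometries $S_e$ with
\[
S_e^*S_e=p_{r(e)},\qquad p_i=\sum_{s(e)=i}S_eS_e^*.
\]
It contains the diagonal $\DD_A=C(X_A)$ and carries the circle action
\[
\rho^A_\theta(S_e)=e^{2\pi\sqrt{-1}\,\theta w(e)}S_e,\qquad \theta\in\T=\mathbb R/\Z.
\]
Up to recoding, these are the generalized gauge actions of \cite{Ma} with nonnegative potential. The standard gauge action is the case where every edge has weight one.

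Let $\K$ be the compact operators on $\ell^2(\N)$ and $\CC$ the diagonal ones. We say that $\rho^A$ and $\rho^B$ are \emph{stably cocycle conjugate} if there are an isomorphism $\Phi:\OO_A\otimes\K\to\OO_B\otimes\K$ and a strictly continuous unitary one-cocycle $u_\theta$ for $\rho^B\otimes\id$ such that
\begin{equation}\label{eq:cc}
\Phi\circ(\rho^A_\theta\otimes\id)=\Ad(u_\theta)\circ(\rho^B_\theta\otimes\id)\circ\Phi .
\end{equation}
The triplets $(\OO_A,\DD_A,\rho^A)$ and $(\OO_B,\DD_B,\rho^B)$ are \emph{equivalent} if moreover $\Phi(\DD_A\otimes\CC)=\DD_B\otimes\CC$. A \emph{weighted flow equivalence} is a flow equivalence from $\bar X_A$ to $\bar X_B$ that preserves the weight of every periodic orbit.

Two extreme cases are well understood. If all weights are zero, the classification is algebraic. Franks \cite{Fr} classified the shifts up to flow equivalence by the cokernel and determinant of $I-A$. R\o rdam \cite{Ro} showed that the cokernel classifies the stabilized algebras, and Matsumoto and Matui \cite{MM} showed that the diagonal retains the determinant. Boyle and Sullivan \cite{BSu} extended Franks' theorem to weights in a finite group.

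If all weights are one, the stabilized triplet encodes topological conjugacy \cite{CK,Ma,CR}, that is, strong shift equivalence \cite{Wi}. Boyle and Wagoner \cite{BW} described conjugacy by elementary operations on $I-A$ that preserve positivity, for matrices without closed paths of weight zero. Dropping positivity gives shift equivalence over $\Z$ (cf.\ \cite{BSc}), and Kim and Roush \cite{KR} proved that this relation is strictly weaker. A recent preprint \cite{Dec} announces a decision procedure for conjugacy in the mixing case.

This paper treats actions that lie between the two extremes. An \emph{irreducible component} of a graph is a strongly connected component containing an edge.

\begin{definition}
A matrix $A$ over $R_+$ with $A(1)$ irreducible is of \emph{horseshoe type} if
\begin{enumerate}
\item[(H1)] the graph of $A(0)$ has exactly one irreducible component, and it is not a single cycle;
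\item[(H2)] some closed path of weight one meets this component.
\end{enumerate}
\end{definition}

The component in (H1) is the neutral horseshoe of the title. Nothing is assumed about the rest of the graph, which may contain an arbitrary shift of finite type with its standard gauge action.

For square matrices $P,Q$ over $R$, write $P\approx Q$ if $U(P\oplus I)V=Q\oplus I$ for some identity matrices and some products $U,V$ of elementary matrices over $R$. Put
\[
\Gamma(A)=R^N/R^N(I-A),\qquad \delta_A=\det(I-A)\in R .
\]
The first part of the paper shows that positivity imposes no obstruction for matrices of horseshoe type.

\begin{theorem}[Theorem \ref{thm:main} and Corollary \ref{cor:det}]\label{thm:A}
For $A,B$ of horseshoe type, the following are equivalent.
\begin{enumerate}
\item The triplets $(\OO_A,\DD_A,\rho^A)$ and $(\OO_B,\DD_B,\rho^B)$ are equivalent.
\item There is a weighted flow equivalence from $\bar X_A$ to $\bar X_B$.
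\item $I-A\approx I-B$.
\end{enumerate}
If $\delta_A\neq0$, they hold if and only if $\Gamma(A)\cong\Gamma(B)$ as $R$-modules and $\delta_A=\delta_B$.
\end{theorem}

The second part classifies the actions without their diagonals.

\begin{theorem}[Theorem \ref{thm:actions} and Corollary \ref{cor:two}]
Let $A,B$ be of horseshoe type with $\delta_A\ne0$. Then $\rho^A$ and $\rho^B$ are stably cocycle conjugate if and only if $\Gamma(A)\cong\Gamma(B)$. Each such class of actions contains exactly two classes of triplets of horseshoe type.
\end{theorem}

Finally we return to the matrices of Williams' problem. For a square matrix $C$ over $\Z_+$, let $\mathbf 1$ be the column of ones and put
\begin{equation}\label{eq:sharp}
C^\sharp=\begin{bmatrix}2&\mathbf 1^{T}\\ t\mathbf 1& t(C+\mathbf 1\mathbf 1^{T})\end{bmatrix}.
\end{equation}

\begin{corollary}[Corollary \ref{cor:SE}]
Primitive matrices $C,D$ over $\Z_+$ are shift equivalent if and only if the triplets of $C^\sharp$ and $D^\sharp$ are equivalent.
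\end{corollary}

These results do not classify all generalized gauge actions. They leave open the cases where the zero-weight graph has several components, has a single cycle as its component, or violates (H2). They give nothing new about conjugacy for the standard gauge action.

The row and column moves used below are those of \cite{Fr,BW,BSu}, and Section 5 is an equivariant form of an argument of Cuntz \cite{Cu} (see also \cite{Ro}). The main new step is in Section 3, where the whole graph is absorbed into the horseshoe without inverting $t$.

\medskip

Throughout, inequalities between polynomials are coefficientwise. A monomial \emph{occurs} in a polynomial if its coefficient is positive. We write $\ord p$ for the least degree in $p$, with $\ord0=\infty$. The symbol $e_j$ denotes a standard basis vector, and $E_{ij}(m)$ is the elementary matrix with entry $m$ in position $(i,j)$. Matrices that differ by a renaming of vertices are identified; this is compatible with $\approx$.

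\section{Strong Morita equivalence for weighted triplets}

In \cite{Ma}, an elementary equivalence $A=CD$, $B=DC$ is realized by two corners of the algebra of $\left[\begin{smallmatrix}0&C\\D&0\end{smallmatrix}\right]$. We allow more general corners. Let $Z$ be a square matrix over $R_+$, and let $T$ be a set of vertices whose complement $T'$ carries no closed path. The weighted graph of first returns to $T$ has the matrix
\[
Z_T=Z_{TT}+Z_{TT'}(I-Z_{T'T'})^{-1}Z_{T'T}.
\]

\begin{definition}
\emph{Return equivalence} $\sim$ is the equivalence relation generated by the relations $Z\sim Z_T$.
\end{definition}

The relation is compatible with transposition. The matrices in a chain need not be irreducible. The \emph{essential part} $Z^\circ$ is the subgraph of edges that lie on bi-infinite paths.

\begin{lemma}\label{lem:inv}
If $A\sim B$, then $I-A\approx I-B$, and there is a weighted flow equivalence between the shifts of the essential parts. Return equivalence preserves irreducibility of the essential part and the number of irreducible components of the zero-weight graph.
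\end{lemma}

\begin{proof}
It suffices to compare $Z$ and $Z_T$. The matrix $I-Z_{T'T'}$ is unitriangular in a suitable order, and $I-Z_T$ is its Schur complement in $I-Z$. This gives the first assertion. Bi-infinite paths visit $T$ with bounded gaps, so $(Z_T)^\circ$ is the first return graph of $Z^\circ$. This gives the flow equivalence and the assertion on irreducibility. Finally $Z_T(0)=Z(0)_T$, and $T$ meets every irreducible component of $Z(0)$.
\end{proof}

\begin{lemma}\label{lem:moves}
\begin{enumerate}
\item $CD\sim DC$ for rectangular matrices $C,D$ over $R_+$.
\item Suppose that $i\ne j$ and that the monomial $m$ occurs in $A(i,j)$. Define $A'$ by one of the equations
\[
I-A'=E_{ij}(m)(I-A),\qquad I-A'=(I-A)E_{ij}(m).
\]
Then $A'$ is over $R_+$ and $A'\sim A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Both are first return matrices of $\left[\begin{smallmatrix}0&C\\D&0\end{smallmatrix}\right]$.

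(ii) In the first case $A'$ arises by replacing one edge $i\to j$ of weight $\deg m$ by all its prolongations $i\to j\to k$. Form $Z$ from $A$ by adding a vertex $j'$ with the same outgoing edges as $j$, and redirecting the chosen edge to $j'$. Then $Z$ is an in-splitting of $A$, so $Z\sim A$ by (i). The vertex $j'$ has no loop, and eliminating it gives $A'$. The second case follows by transposition.
\end{proof}

We call the operations in (ii) the \emph{row move} and the \emph{column move} along the chosen edge. Part (i) covers all state splittings in which a new edge keeps the weight of the edge it copies.

Let $\GG_A=\{(x,k-l,y):\sigma^kx=\sigma^ly\}$ be the groupoid of $X_A$, with the cocycle
\[
c_A(x,k-l,y)=\sum_{i\le k}w(x_i)-\sum_{i\le l}w(y_i).
\]
Then $\OO_A=C^*(\GG_A)$, and $\rho^A_\theta$ is multiplication by $\exp(2\pi\sqrt{-1}\theta c_A)$. Let $\RR=\N\times\N$ be the full equivalence relation. We extend $c_A$ to $\GG_A\times\RR$ through the first coordinate.

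\begin{lemma}\label{lem:groupoid}
The triplets of $A$ and $B$ are equivalent if and only if there is an isomorphism $\Theta:\GG_A\times\RR\to\GG_B\times\RR$ such that $c_B\circ\Theta-c_A$ is the coboundary of a continuous integer valued function.
\end{lemma}

\begin{proof}
Suppose that $\Phi$ preserves the diagonals and satisfies \eqref{eq:cc}. Both actions fix the diagonals, so $u_\theta$ commutes with $\DD_B\otimes\CC$ and belongs to its multiplier algebra. Hence $u$ is a representation of $\T$, and $u_\theta=\exp(2\pi\sqrt{-1}\theta b)$ for a continuous $b:X_B\times\N\to\Z$. By Renault's reconstruction theorem \cite{Re}, there is an isomorphism $\Theta$ such that $\Phi$ carries functions supported on a bisection $U$ to functions supported on $\Theta(U)$. On such functions, \eqref{eq:cc} says that $c_A$ and $c_B\circ\Theta$ differ by the coboundary of $b\circ\Theta$. Conversely, $\Theta$ and the given function define $\Phi$ and $u$.
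\end{proof}

\begin{proposition}\label{prop:cycle}
Let $A(1)$ and $B(1)$ be irreducible non-permutation matrices.
\begin{enumerate}
\item If $A\sim B$, then the triplets of $A$ and $B$ are equivalent.
\item If the triplets are equivalent, there is a weighted flow equivalence from $\bar X_A$ to $\bar X_B$.
\item If there is a weighted flow equivalence and $A(0)$ has exactly one irreducible component, then $A\sim B$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Passing to essential parts, it suffices to compare $Z$ and $Z_T$ for irreducible $Z(1)$. Let $Y\subset X_Z$ be the clopen set of paths starting in $T$. Then $\GG_{Z_T}$ is the restriction of $\GG_Z$ to $Y$, and the cocycles agree. Since $Y$ meets every orbit, $\GG_Z\times\RR$ has an open bisection with source $X_Z\times\N$ and range $Y\times\N$ \cite[Section 2]{CRS}. Conjugation by a bisection changes the cocycle by a coboundary, so Lemma \ref{lem:groupoid} applies.

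(ii) Take $\Theta$ as in Lemma \ref{lem:groupoid} and put $Y=\Theta(X_A\times\{1\})$. This set is a finite disjoint union of cylinders. After refining them, we may assume that the number $n_j$ of cylinders whose defining path ends at $j$ is positive for every vertex $j$. For each $j$, insert $n_j-1$ new vertices on an edge entering $j$, keeping its total weight. This gives $B'\sim B$, and $X_{B'}$ consists of $n_j$ copies of the set of paths starting at $j$, for each $j$. Thus $\GG_{B'}$ is isomorphic to the restriction of $\GG_B\times\RR$ to $Y$, with cohomologous cocycles. We obtain an isomorphism $\GG_A\to\GG_{B'}$ that preserves the cocycles up to a coboundary.

Its restriction $h:X_A\to X_{B'}$ is a continuous orbit equivalence. By \cite[Theorem 4.1 and the construction in Proposition 3.2]{CEOR}, there is a flow equivalence sending the orbit of each periodic point $x$ to the periodic orbit onto which $h(x)$ eventually falls. The isotropy group at $x$ is infinite cyclic, and $c_A$ takes the weight of the orbit, up to sign, on its generators. Coboundaries vanish on isotropy and weights are nonnegative, so the two orbits have equal weight. Now apply Lemma \ref{lem:inv} to $B'\sim B$.

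(iii) By the theorem of Parry and Sullivan, in the form of \cite[Theorem 4.1]{BCE}, the flow equivalence is induced, up to isotopy, by a conjugacy between the return maps to two clopen cross sections. After state splittings, the cross sections are given by sets of vertices. So we may assume that the flow equivalence is induced by a conjugacy. By the proof of Williams' decomposition theorem \cite[Theorem 7.1.2]{LM}, further splittings of both graphs turn this conjugacy into a graph isomorphism. We therefore have one irreducible graph with two nonnegative weights $w,w'$ that agree on all closed paths. Hence
\[
w'(e)=w(e)+g(s(e))-g(r(e))
\]
for an integer valued function $g$ on the vertices.

The closed paths of weight zero are the same for $w$ and $w'$, and they lie in a single zero-weight component. The function $g$ is constant there, and we normalize this constant to be zero. The weight defined in the same way by $\max(g,0)$ is again nonnegative. Comparing both $w$ and $w'$ with it, we may assume $g\ge0$.

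If $g\ne0$, the vertices where $g$ is maximal carry no closed path of weight zero. Choose one of them, $j$, that receives no edge with $w(e)=0$ from any of them. An edge $e$ into $j$ from any other vertex has $w(e)\ge g(j)-g(s(e))\ge1$. So column $j$ of the matrix of $w$ is divisible by $t$. Write that matrix as $C\Delta$, where $\Delta$ is diagonal with entry $t$ at $j$ and $1$ elsewhere. Passing to $\Delta C\sim C\Delta$ replaces $g$ by $g-e_j$. Induction on $\sum_ig(i)$ finishes the proof.
\end{proof}

\section{Elementary equivalence and circle actions on $\OO_A$}

For an $n\times n$ matrix $M$ over $R$, a row $u$ and a column $v$ over $R_+$, put
\[
A(M,u,v)=\begin{bmatrix}2&u\\ v&I-M+vu\end{bmatrix}.
\]
We call its first vertex $*$ and use $1,\dots,n$ for the other indices. Every matrix over $R_+$ whose first entry is $2$ has this form, and block elimination gives
\begin{equation}\label{eq:schur}
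I-A(M,u,v)\approx(-1)\oplus M .
\end{equation}
We consider only triples for which $A(M,u,v)$ is over $R_+$, and we use $\sim$ for triples as for their matrices. Increasing $u$ or $v$ preserves nonnegativity. Transposition replaces $(M,u,v)$ by $(M^T,v^T,u^T)$.

The column move along an edge $*\to j$ and the row move along an edge $j\to*$ give
\begin{equation}\label{eq:pump}
\begin{aligned}
(M,u,v)&\sim(M,u+me_j,v)&&\text{if $m$ occurs in }u_j,\\
(M,u,v)&\sim(M,u,v+me_j)&&\text{if $m$ occurs in }v_j.
\end{aligned}
\end{equation}
If $i,j$ are distinct indices, $m$ occurs in the entry $(i,j)$ of $A(M,u,v)$ and $E=E_{ij}(m)$, the two moves along that edge give
\begin{equation}\label{eq:inner}
(M,u,v)\sim(EM,u,Ev),\qquad (M,u,v)\sim(ME,uE,v).
\end{equation}

\begin{definition}
An index $k$ is a \emph{pivot} if $\ord u_k=\ord v_k=0$ and $t$ occurs in $u_kv_k$. A triple is \emph{good} if it has at least two pivots. It is \emph{full} if it is good and all entries of $u$ and $v$ have order zero.
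\end{definition}

A pivot remains a pivot when $u$ and $v$ increase.

\begin{lemma}\label{lem:grow}
Let $(M,u,v)$ be good. Suppose that $u'\ge u$ and $v'\ge v$, and that corresponding entries have the same order. Then $(M,u,v)\sim(M,u',v')$.
\end{lemma}

\begin{proof}
Suppose that $t^d$ occurs in $u_j$, and put $\tilde u=u+t^{d+1}e_j$. We claim that $(M,u,v)\sim(M,\tilde u,v)$. Choose a pivot $k\ne j$ and monomials $a$ in $u_k$ and $b$ in $v_k$ with $ab=t$. Adding $t^d$ to $u_j$ in both triples, as \eqref{eq:pump} allows, we may assume that $m=bt^d$ occurs in the entry $(k,j)$ of both matrices. With $E=E_{kj}(m)$, \eqref{eq:inner} gives
\[
(M,u,v)\sim(ME,uE,v),\qquad (M,\tilde u,v)\sim(ME,uE+t^{d+1}e_j,v).
\]
The monomial $t^{d+1}=am$ occurs in $(uE)_j=u_j+mu_k$. So the right hand sides are equivalent by \eqref{eq:pump}, which proves the claim.

The claim holds for $v$ by transposition. Using it and \eqref{eq:pump} repeatedly, we can enlarge both triples in the statement to a common one.
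\end{proof}

The next lemma creates a new edge of small weight from $j$ to $*$.

\begin{lemma}\label{lem:lower}
Let $(M,u,v)$ be good, with matrix $A$. Let $k$ be a pivot, $j\ne k$ an index and $d\ge0$. Suppose that
\begin{equation}\label{eq:hyp}
d+\ord A(i,j)\ge\ord v_i\qquad\text{for all indices } i .
\end{equation}
Then $(M,u,v)\sim(M',u',v+t^dv_ke_j)$, where $u'\ge u$ and $M'$ is obtained from $M$ by elementary row and column operations. Every new edge either ends at $k$, or starts at $j$ and has weight at least $d$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:grow}, we may add $\eta=L(1+t+\dots+t^L)$ to $u_k$. This changes only column $k$ of $A$. It adds $\eta$ in row $*$ and $v_i\eta$ in row $i$. By \eqref{eq:hyp}, for large $L$ the added column dominates $t^d$ times column $j$. Call the enlarged matrix $A_1$, and define $A_2$ by
\[
I-A_2=(I-A_1)E_{jk}(-t^d).
\]
This subtracts $t^d$ times column $j$ from column $k$ and adds $t^d$ to the entry $(j,k)$. Thus $A_2\ge A$, and $t^d$ occurs in $A_2(j,k)$. The column move along this edge turns $A_2$ into $A_1$, so $A_2\sim A$. Now apply to $A_2$ the row move along the same edge, and use \eqref{eq:inner}.
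\end{proof}

\begin{proposition}\label{prop:normal}
Every matrix of horseshoe type is return equivalent to the matrix of a full triple.
\end{proposition}

\begin{proof}
\emph{Step 1: a good triple.} Let $q$ be a vertex of the zero-weight component. Row moves along edges leaving $q$ turn any finite set of first return paths at $q$ into loops, and leave the other rows unchanged. By (H1) there are two first returns of weight zero. By (H2) there is a closed path of weight one through $q$, and hence a first return of weight one. So we may assume $A(q,q)\ge2+t$.

Out-split $q$ into $q_1$, which receives one loop of weight zero, and $q_2$, which receives the other outgoing edges. Passing through the loop at $q_1$ gives infinitely many first returns at $q_2$ of weight zero, and infinitely many of weight one. After more row moves, $A(q_2,q_2)\ge4+2t$.

Out-split $q_2$ into three vertices $*,k,l$. Give $*$ exactly two loops of weight zero, and give each of $k,l$ at least one loop of weight zero and one of weight one. The result is the matrix of a triple with $u_k=u_l=2$ and $v_k,v_l\ge1+t$. This triple is good, and every vertex has a path to $*$.

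\emph{Step 2: direct edges to $*$.} For an index $j$, choose a simple path of least weight from $j$ to $*$. Successive row moves in row $j$ along this path produce an edge $j\to*$ of the same weight. These moves are of the form \eqref{eq:inner}. They fix $u$, do not decrease $v$, and preserve the least weight of a path from any vertex to $*$. Do this for every $j$. Then $b_j:=\ord v_j$ is the least weight of a path from $j$ to $*$. By Lemma \ref{lem:inv} the zero-weight graph still has one irreducible component, and it contains $*$. Therefore
\begin{equation}\label{eq:acyclic}
\text{the indices $j$ with $b_j>0$ carry no closed path of weight zero.}
\end{equation}

\emph{Step 3: lowering the orders.} Suppose that $\beta=\max_jb_j$ is positive. By \eqref{eq:acyclic}, there is an index $j$ with $b_j=\beta$ that receives no edge of weight zero from an index $i$ with $b_i=\beta$. Then \eqref{eq:hyp} holds with $d=\beta-1$. Indeed, $\ord A(i,j)\ge1$ if $b_i=\beta$, and $b_i\le d$ otherwise.

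Lemma \ref{lem:lower} lowers $b_j$ to $\beta-1$ and leaves the other orders $b_i$ unchanged. It preserves \eqref{eq:acyclic}: the pivot $k$ has $b_k=0$, and the other new edges start at $j$ and have weight at least the new value of $b_j$. By induction on $\sum_jb_j$, we reach a good triple in which all entries of $v$ have order zero. In Steps 2 and 3 neither $u$ nor $v$ has decreased.

\emph{Step 4: the transposed argument.} The essential part is irreducible and contains $*$. Hence the vertices that cannot be reached from $*$ carry no closed path, and deleting them is a return equivalence. The pivots survive this deletion. Now apply Steps 2 and 3 to the transposed triple. All entries of $u$ acquire order zero and $v$ does not decrease, so the resulting triple is full.
\end{proof}

Every square matrix $M$ over $R$ of size $n\ge2$ belongs to a full triple: take all entries of $u$ and $v$ equal to $L(1+t+\dots+t^L)$ with $L$ large. The matrix of a full triple is of horseshoe type. By Lemma \ref{lem:grow}, all full triples with the same $M$ are return equivalent. We denote their class by $[M]$.

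\begin{proposition}\label{prop:class}
If $M\approx M'$, then $[M]=[M']$.
\end{proposition}

\begin{proof}
Let $E=E_{ij}(t^d)$. Choose a full triple $(M,u,v)$ so large that $t^d$ occurs in the entry $(i,j)$ of its matrix. The two triples on the right of \eqref{eq:inner} are full, so $[EM]=[M]=[ME]$. These matrices $E$ and their inverses generate all elementary matrices.

It remains to prove $[M]=[M\oplus1]$. To a full triple $(M,u,v)$ add a new vertex $z$ and a single edge $*\to z$ of weight zero. This is a return equivalence, and it gives the good triple
\[
\left(\begin{bmatrix}M&v\\0&1\end{bmatrix},\ \begin{bmatrix}u&1\end{bmatrix},\ \begin{bmatrix}v\\0\end{bmatrix}\right).
\]
Column $z$ of its matrix vanishes outside row $*$, so \eqref{eq:hyp} holds with $j=z$ and $d=0$. Lemma \ref{lem:lower} gives a full triple whose first member is obtained from $M\oplus1$ by elementary operations. The first paragraph now applies.
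\end{proof}

\begin{theorem}\label{thm:main}
For $A,B$ of horseshoe type, each of the assertions \textup{(i)}, \textup{(ii)}, \textup{(iii)} of Theorem \ref{thm:A} is equivalent to $A\sim B$.
\end{theorem}

\begin{proof}
For (i) and (ii) this is Proposition \ref{prop:cycle}. By Lemma \ref{lem:inv}, $A\sim B$ implies (iii).

Assume (iii). By Proposition \ref{prop:normal}, $A\in[M]$ and $B\in[M']$ for some $M,M'$. Lemma \ref{lem:inv} and \eqref{eq:schur} give $(-1)\oplus M\approx(-1)\oplus M'$. Since $-I_2$ is a product of elementary matrices,
\[
M\approx(-I_2)\oplus M\approx(-I_2)\oplus M'\approx M'.
\]
Hence $A\sim B$ by Proposition \ref{prop:class}.
\end{proof}

\section{Behavior on K-theory}

We first recall Fitting's argument, which identifies the relation $\approx$ for nonsingular matrices.

\begin{lemma}\label{lem:fitting}
Let $P,Q$ be square matrices over $R$ with isomorphic cokernels, and let $\det P\ne0$. Then $\det Q=\pm\det P$. If $\det Q=\det P$, then $P\approx Q$.
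\end{lemma}

\begin{proof}
The common cokernel $\Gamma$ is a torsion module, so $\det Q\ne0$. Let $\pi:F\to\Gamma$ and $\pi':F'\to\Gamma$ be the quotient maps from the two free modules of row vectors. Choose $\alpha:F\to F'$ and $\alpha':F'\to F$ with $\pi'\alpha=\pi$ and $\pi\alpha'=\pi'$. The automorphism
\[
V:(x,y)\longmapsto\bigl(x-\alpha'(y+\alpha x),\ y+\alpha x\bigr)
\]
of $F\oplus F'$ satisfies $\pi(V(x,y)_1)=-\pi'(y)$. So it carries $F\oplus F'Q$ onto $FP\oplus F'$. Both $I\oplus Q$ and $P\oplus I$ are injective, and hence $(I\oplus Q)V=U(P\oplus I)$ for an invertible $U$. The units of $R$ are $\pm1$, which gives the first assertion.

If $\det P=\det Q$, then $\det U=\det V$. Adding one coordinate and replacing $U,V$ by $U\oplus\det U$ and $V\oplus\det V$, we may assume that both determinants are $1$. Since $K_1(\Z[t])=K_1(\Z)=\{\pm1\}$ by \cite{BHS}, both matrices are stably products of elementary matrices.
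\end{proof}

The relation $\approx$ preserves cokernels and determinants, so we obtain the last assertion of Theorem \ref{thm:A}.

\begin{corollary}\label{cor:det}
Let $A,B$ be of horseshoe type with $\delta_A\ne0$. Their triplets are equivalent if and only if $\Gamma(A)\cong\Gamma(B)$ and $\delta_A=\delta_B$.
\end{corollary}

Equivariant K-theory sees only the localization $\Gamma(A)[t^{-1}]$. The module itself is recovered from an ideal of the crossed product.

\begin{proposition}\label{prop:K}
Let $A,B$ be of horseshoe type. If $\rho^A$ and $\rho^B$ are stably cocycle conjugate, then $\Gamma(A)\cong\Gamma(B)$ as $R$-modules.
\end{proposition}

\begin{proof}
By \cite{KP}, $\OO_A\rtimes\T$ is the algebra of the graph with vertices $(i,n)$, $n\in\Z$, and edges from $(s(e),n)$ to $(r(e),n+w(e))$. The dual action translates the \emph{level} $n$. Every closed path lies in a copy of the zero-weight component, which is not a single cycle. So the graph satisfies Condition (K), and the ideals correspond to the saturated hereditary sets of vertices \cite{BPRS}.

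Fix $q$ in the zero-weight component, and let $H$ be a nonempty saturated hereditary set. By irreducibility and (H2), the set $\{n:(q,n)\in H\}$ is a half-line $[n_0,\infty)$ or all of $\Z$. Moreover, $H$ contains all vertices of sufficiently high level. By saturation, a vertex outside $H$ starts an infinite path outside $H$. This path has bounded level, so it eventually stays in a copy of the zero-weight component. Thus a vertex lies outside $H$ exactly when it has a path to some $(q,n)\notin H$. It follows that the nonzero proper ideals are precisely the ideals $J_n$ generated by the vertices of level at least $n$.

The ideal $J_0$ is Morita equivalent to the algebra of the subgraph on the levels $n\ge0$. By \cite{RS}, $K_0(J_0)$ has generators $[i,n]$, $n\ge0$, and relations
\[
[i,n]=\sum_{s(e)=i}[r(e),n+w(e)].
\]
Translation $J_0\to J_1$, followed by the inclusion $J_1\subset J_0$, sends $[i,n]$ to $[i,n+1]$. With this map as the action of $t$, we have $K_0(J_0)\cong\Gamma(A)$.

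A stable cocycle conjugacy induces an isomorphism of the stabilized crossed products that intertwines the dual actions. After composing with a dual automorphism, it carries $J_0\otimes\K$ to the corresponding ideal for $B$. The induced map on $K_0$ commutes with $t$.
\end{proof}

\section{Converse and shift equivalence}

Let $A$ be the matrix of a full triple. Its \emph{Cuntz splice} $A^-$ has two new vertices $y,z$ and six new edges of weight zero, placed so that the block on $\{*,y,z\}$ is
\[
K=\begin{bmatrix}2&1&0\\1&1&1\\0&1&1\end{bmatrix}.
\]
It is again of horseshoe type. The block of $I-A^-$ on $\{y,z\}$ is $\left[\begin{smallmatrix}0&-1\\-1&0\end{smallmatrix}\right]$, and its Schur complement is $I-A$. Therefore
\begin{equation}\label{eq:splice}
\Gamma(A^-)\cong\Gamma(A),\qquad\delta_{A^-}=-\delta_A .
\end{equation}

\begin{proposition}\label{prop:splice}
The actions $\rho^A$ and $\rho^{A^-}$ are stably cocycle conjugate.
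\end{proposition}

\begin{proof}
Let $\TT\subset\OO_{A^-}$ be generated by the edges of the block $K$. It is fixed pointwise by $\rho^{A^-}$. It contains the nonzero projection $f=\sum S_eS_e^*$, where the sum runs over the edges from $*$ that leave the block. The ideal generated by $f$ in $\TT$ is spanned by the matrix units $S_\mu fS_\nu^*$, where $\mu,\nu$ are paths in the block ending at $*$. So this ideal is isomorphic to $\K$, and $f$ is a minimal projection. The quotient is the simple algebra $\OO_K$. The ideal is essential, since otherwise it would be a unital direct summand.

By \cite{Ro}, $\OO_K\cong\OO_2$, and hence every nonzero corner of $\OO_K$ is isomorphic to $\OO_2$. So the full corner $\TT_*=p_*\TT p_*$ is a unital essential extension of $\OO_2$ by $\K$. Its $K_0$-group is infinite cyclic, generated by $[f]$. The relation at $z$ gives $[p_y]=0$, and the relation at $*$ then gives $[p_*]=-[f]$.

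Unital essential extensions of $\OO_2$ by $\K$ are classified up to unitary equivalence by the Fredholm index of a lift of the row $(s_1,s_2)$ of generators \cite{PaSa,PiPo}. Taking a partial isometry as the lift shows that this index $\iota$ satisfies $[1]=\iota[f]$ in $K_0$ of the extension algebra. Thus $\iota=-1$, as for the Cuntz--Toeplitz algebra. So $\TT_*$ is isomorphic to that algebra. After conjugating by a unitary in $\K+\mathbb C1$, we obtain generators $T_1,T_2$ of $\TT_*$ with
\[
T_1^*T_1=T_2^*T_2=p_*,\qquad T_1T_1^*+T_2T_2^*+f=p_* .
\]

Put $p=1-p_y-p_z$. Send the two loops of $A$ at $*$ to $T_1,T_2$, and send every other edge to the same edge of $A^-$. The Cuntz--Krieger relations hold, so this defines an equivariant homomorphism $\OO_A\to p\OO_{A^-}p$. It is injective because $\OO_A$ is simple.

The corner is spanned by elements $S_\mu S_\nu^*$ with $\mu,\nu$ starting outside $\{y,z\}$. Paths enter and leave the block only at $*$. So such an element is a product of elements of $\TT_*$, vertex projections of $A$, edges outside the block and their adjoints. Hence the homomorphism is surjective.

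Finally, $p$ is a full invariant projection. By Brown's theorem \cite{Br}, there is an isometry $W\in M(\OO_{A^-}\otimes\K)$ with $WW^*=p\otimes1$. Conjugation by $W^*$ gives a stable cocycle conjugacy, with cocycle $W^*(\rho^{A^-}_\theta\otimes\id)(W)$.
\end{proof}

\begin{theorem}\label{thm:actions}
Let $A,B$ be of horseshoe type with $\delta_A\ne0$. Then $\rho^A$ and $\rho^B$ are stably cocycle conjugate if and only if $\Gamma(A)\cong\Gamma(B)$ as $R$-modules.
\end{theorem}

\begin{proof}
Necessity is Proposition \ref{prop:K}. For sufficiency, we may assume by Propositions \ref{prop:normal} and \ref{prop:cycle} that $A$ is the matrix of a full triple. By Lemma \ref{lem:fitting}, $\delta_B=\pm\delta_A$. By Corollary \ref{cor:det} and \eqref{eq:splice}, the triplet of $B$ is equivalent to that of $A$ or to that of $A^-$. Now apply Proposition \ref{prop:splice}.
\end{proof}

\begin{corollary}\label{cor:two}
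Every square matrix $P$ over $R$ satisfies $P\approx I-A$ for some $A$ of horseshoe type. If $\det P\ne0$, the matrices of horseshoe type whose actions are stably cocycle conjugate to $\rho^A$ give exactly two equivalence classes of triplets.
\end{corollary}

\begin{proof}
Take a full triple for $(-1)\oplus P$ and use \eqref{eq:schur}. The two classes are those of $A$ and $A^-$. They are distinct by \eqref{eq:splice} and Corollary \ref{cor:det}, and the proof of Theorem \ref{thm:actions} shows that there are no others.
\end{proof}

\begin{corollary}\label{cor:SE}
For square matrices $C,D$ over $\Z_+$, the following are equivalent.
\begin{enumerate}
\item $C$ and $D$ are shift equivalent over $\Z$.
\item The triplets of $C^\sharp$ and $D^\sharp$ are equivalent.
\item The actions $\rho^{C^\sharp}$ and $\rho^{D^\sharp}$ are stably cocycle conjugate.
\end{enumerate}
For primitive matrices, these conditions are equivalent to shift equivalence over $\Z_+$.
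\end{corollary}

\begin{proof}
By \eqref{eq:sharp}, $C^\sharp=A(I-tC,\mathbf 1^T,t\mathbf 1)$. It is of horseshoe type, with the two loops at $*$ as its zero-weight component. By \eqref{eq:schur}, $\Gamma(C^\sharp)$ is the cokernel of $I-tC$, and $\delta_{C^\sharp}=-\det(I-tC)\ne0$. This cokernel is the dimension group of $C$, with $t$ acting as the inverse of the dimension group automorphism. It is a complete invariant of shift equivalence over $\Z$, and shift equivalence preserves $\det(I-tC)$ \cite[Sections 7.4 and 7.5]{LM}. So Corollary \ref{cor:det} and Theorem \ref{thm:actions} apply. The last assertion is \cite[Theorem 7.3.6]{LM}.
\end{proof}

\begin{example}
{\bf 1.} Let $C,D$ be the primitive matrices of Kim and Roush \cite{KR}, which are shift equivalent but not strong shift equivalent. Their edge shifts are not conjugate. Nevertheless the triplets of $C^\sharp$ and $D^\sharp$ are equivalent. A single neutral vertex with two loops, attached as in \eqref{eq:sharp}, removes the obstruction.

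{\bf 2.} Condition (H2) cannot be omitted. For $g\ge1$, put $A_g=A\bigl((1),(1),(t^g+t^{g+1})\bigr)$. Each $A_g$ satisfies (H1), and $I-A_g\approx(-1)$. The least positive weight of a periodic orbit is $g$, so the triplets are pairwise inequivalent by Proposition \ref{prop:cycle}.
\end{example}

We do not know a complete invariant for matrices that satisfy (H1) but not (H2).

\end{document}
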